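\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}

\title{Regular loops in the sphere: a computation with two families of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chataur and Le Borgne describing the integral loop homology algebra of the space of immersed circles in a sphere. Morse theory is replaced by two explicit families of loops, and all the extension problems are solved inside the Cohen-Jones-Yan spectral sequence.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to determine, by a short argument, the integral homology of the space $Imm(S^1,S^m)$ of regular loops in the sphere, together with its Chas-Sullivan product. By Hirsch-Smale theory one may work instead with the free loop space of the unit tangent bundle $US^m$. The answer is due to Chataur and Le Borgne \cite{CL}. They construct a fiberwise Morse spectral sequence, identify its products by means of the work of Goresky and Hingston \cite{GH}, and compare it with the Serre spectral sequences of $\LL US^m\to US^m$ and $\LL US^m\to\LL S^m$.

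Our strategy is to keep only the spectral sequence of $\LL US^m\to US^m$ and to write down cycles for the generators of positive degree. A point of $US^m$ is an orthonormal pair $(e,f)$, and there are two evident ways of moving it around a loop. One can rotate the whole pair by a full turn in some plane. One can also fix $e$ and move $f$ to $-f$ along one meridian and back along another. The first family gives the generators $\beta$ and $v$ below. The second gives $\alpha$ and $u$, and it shows directly that $2\alpha=0$ and $2uy=0$. Once these two relations are known, the remaining extension problems take a few lines.

\begin{thm}[Chataur-Le Borgne]\label{main}
Let $n\geq2$. With subscripts denoting degrees, the algebra $\HH_*(Imm(S^1,S^{2n}))\cong\HH_*(\LL US^{2n})$ is isomorphic to
\[
R_{even}=\frac{\Z[y_{-2n},\alpha_{2n-2},\beta_{4n-2}]\otimes\Lambda(x_{-4n+1},k_{-1})}
{(2y,\ 2k,\ 2\alpha,\ xy,\ xk,\ y^2,\ yk-x\alpha)},
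\]
and the algebra $\HH_*(Imm(S^1,S^{2n+1}))\cong\HH_*(\LL US^{2n+1})$ is isomorphic to
\[
R_{odd}=\frac{\Z[v_{2n},y_{-2n},u_{4n-2}]\otimes\Lambda(x_{-2n-1},\theta_{-1})}
{(y^2,\ \theta y,\ 2uy)}.
\]
\end{thm}

\noindent{\bf Remarks.}
(1) No result of \cite{CL} is used. In particular, the collapse of the spectral sequence for even spheres, which \cite{CL} takes from Le Borgne's thesis, is proved here. Beyond textbook topology we need the general facts stated in Section 1, and one classical differential for $\LL S^{2n}$, also stated there.

\smallskip\noindent
(2) Both families have a history. The first is parametrized by Bott's generating varieties for the loop spaces of the orthogonal and unitary groups \cite{Bo}. Loops in a group of symmetries were used in string topology by Tamanoi \cite{T1} for complex Stiefel manifolds, and by Hepworth \cite{He} in general. The second family is a fiberwise version of the cycles of broken geodesics of Bott and Samelson \cite{BS2}. For explicit cycles in the free loop space of a sphere see Meier \cite{Me} and Oancea \cite{O}. The count in Lemma \ref{rot} is a geometric form of Chen's iterated integrals \cite{Ch}. What we add is the use of these cycles on $US^m$, notably in Lemmas \ref{alpha} and \ref{u}, and the deduction of the other relations from them.

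\smallskip\noindent
(3) There are also algebraic methods for computing loop products, such as those of Kuribayashi, Menichi and Naito \cite{KMN} and of Berglund and B\"orjeson \cite{BB}. These papers work over a field. We know of no earlier proof of the integral statement other than that of \cite{CL}.

\medskip\noindent
Plan of the paper:\\
Section 1: background from string topology.\\
Section 2: the two families of loops.\\
Section 3: the $0$-th column, that is, the Pontryagin ring of $US^m$.\\
Section 4: proof of the theorem for even spheres.\\
Section 5: proof of the theorem for odd spheres.

\section{String topology of the unit tangent bundle}

Coefficients are integers unless otherwise indicated. We fix $m\geq4$ and put
\[
V=US^m=\{(e,f)\in S^m\times S^m : e\perp f\},\qquad N=\dim V=2m-1 .
\]
We choose a base point $(e_0,f_0)$. The projection $p(e,f)=e$ has fiber $S^{m-1}$, so $V$ is $(m-2)$-connected. The Euler number of $p$ is $1+(-1)^m$, and the Gysin sequence gives the cohomology of $V$.
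\begin{itemize}
\item For $m=2n$ the nonzero groups are $H^0=\Z$, $H^{2n}=(\Z/2)y$ and $H^N=\Z x$.
\item For $m=2n+1$ we have $H^*(V)=\Lambda(x)\otimes\Z[y]/(y^2)$. Here $x\in H^{2n+1}$ is Poincar\'e dual to the fiber of $p$, and $y\in H^{2n}$ restricts to a generator on that fiber.
\end{itemize}

\subsection{Loop products and regular loops}

Write $\HH_*=\HH_*(\LL V)=H_{*+N}(\LL V)$ and let $ev:\LL V\to V$ be evaluation at $0$. The loop product \cite{CS} consists of the cross product, the Gysin map pulled back by $ev\times ev$ from the diagonal of $V$, and concatenation. It makes $\HH_*$ a graded commutative ring. Poincar\'e duality and the inclusion of constant loops make $H^{-*}(V)$ a subring, and by \cite[Theorem C]{T2}
\begin{equation}\label{cap}
c\cdot z=ev^*c\cap z\qquad\text{for } c\in H^*(V),\ z\in\HH_* .
\end{equation}

The Hirsch-Smale theorem \cite{Sm,Hi} says that
\[
D:Imm(S^1,S^m)\to\LL V,\qquad \gamma\mapsto(\gamma,\dot\gamma/\|\dot\gamma\|),
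\]
is a weak homotopy equivalence. The product on $H_{*+N}(Imm(S^1,S^m))$ is defined by the same three steps, with $ev\circ D$ in place of $ev$. Being a map over $V$, $D$ commutes with the Gysin maps. It also commutes with concatenation up to reparametrization, hence up to homotopy. So $D_*$ is an isomorphism of algebras, and it remains to compute $\HH_*$.

\subsection{The Cohen-Jones-Yan spectral sequence}

For a fibration over $V$ with fiber $X_0$, we shift the homology Serre spectral sequence $N$ columns to the left, so that $E^2_{s,t}=H^{-s}(V;H_t(X_0))$. Let $P=H_*(\Omega V)$ be the Pontryagin ring. By \cite[Theorem 1]{CJY}, the spectral sequence of $ev$,
\[
E^2_{s,t}=H^{-s}(V;P_t)\Longrightarrow\HH_{s+t},
\]
is multiplicative. That is, the product on $E^2$ is the cup product with coefficients in $P$, the differentials $d^r:E^r_{s,t}\to E^r_{s-r,t+r-1}$ are derivations, and $E^\infty$ is the graded ring of a multiplicative filtration
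\[
0=F_{-N-1}\subset F_{-N}\subset\dots\subset F_0=\HH_* .
\]
A class $c\in H^j(V)$ lies in $F_{-j}$ and lifts $c\in E^2_{-j,0}$.

The edge map $I:\HH_*\to E^\infty_{0,*}\subset P$ is a ring homomorphism, the intersection morphism. For a bundle $X\to V$ of closed oriented manifolds, the corresponding edge map $H_{N+t}(X)\to H_t(X_0)$ is intersection with the fiber, which we denote by $z\mapsto z|_{X_0}$. By naturality, any map $\phi:X\to\LL V$ over $V$ satisfies
\begin{equation}\label{edge}
I(\phi_*z)=\phi_*(z|_{X_0}).
\end{equation}

Finally we recall two facts about spheres. The ring $H_*(\Omega S^{j+1})$ is polynomial on the class of the adjoint $S^j\to\Omega S^{j+1}$ of the identity \cite{BS1}. In the Serre spectral sequence of $\LL S^{2n}\to S^{2n}$, this class $a\in H_{2n-1}(\Omega S^{2n})$ satisfies
\begin{equation}\label{sphere}
d^{2n}([S^{2n}]\otimes a)=\pm2\,[pt]\otimes a^2 ;
\end{equation}
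see \cite[Section 3]{CJY}.

\section{Two families of loops}

Write $H_*(\Omega S^{m-1})=\Z[a]$ for the fiber of $p$ and $H_*(\Omega S^m)=\Z[b]$ for its base. Thus $|a|=m-2$ and $|b|=m-1$. The image of $a$ in $P$ is also denoted by $a$. The closed manifolds introduced below are simply connected, hence orientable.

\subsection{Rotations}

For an oriented plane $\Pi\subset\R^{m+1}$, let $\rho^\Pi_t$ rotate $\Pi$ through the angle $2\pi t$ and fix $\Pi^\perp$.

\begin{lem}\label{rot}
Put $\ell=2$ if $m$ is even and $\ell=1$ if $m$ is odd. There is a class $g\in\HH_{\ell(m-1)}$ such that $(\Omega p)_*I(g)=b^\ell$.
\end{lem}

\begin{proof}
If $m$ is even, let $Q$ be the manifold of all oriented planes. If $m$ is odd, let $Q$ be the manifold of complex lines in $\R^{m+1}=\C^{(m+1)/2}$. In both cases $\dim Q=\ell(m-1)$. Let $g$ be the image of the fundamental class under
\[
Q\times V\to\LL V,\qquad(\Pi,e,f)\mapsto\big(t\mapsto(\rho^\Pi_te,\rho^\Pi_tf)\big).
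\]
By \eqref{edge}, $(\Omega p)_*I(g)=\pm\gamma_*[Q]$, where $\gamma(\Pi)$ is the loop $t\mapsto\rho^\Pi_te_0$. We are free to change the sign of $g$. So it suffices to find a homomorphism from $H_{\ell(m-1)}(\Omega S^m)=\Z b^\ell$ to $\Z$ sending $\gamma_*[Q]$ to $\pm1$.

Let $\Delta=\{0\leq t_1\leq\dots\leq t_\ell\leq1\}$ and let $\varepsilon:\Omega S^m\times\Delta\to(S^m)^\ell$ evaluate a loop at the times $t_i$. Let $O\subset(S^m)^\ell$ be the open set of $(e_1,\dots,e_\ell)$ such that $e_0,\dots,e_\ell$ are distinct, and pick $o\in O$. Since $\varepsilon(\Omega S^m\times\partial\Delta)$ misses $O$, we have a homomorphism
\[
z\mapsto\varepsilon_*(z\times[\Delta,\partial\Delta])\in H_{\ell m}\big((S^m)^\ell,(S^m)^\ell\setminus o\big)=\Z .
\]
Its value on $\gamma_*[Q]$ is the degree over $o$ of $h=\varepsilon\circ(\gamma\times id):Q\times\Delta\to(S^m)^\ell$.

Every point of $O$ has exactly one preimage under $h$. Indeed, when $\gamma(\Pi)$ is not constant it runs once around the circle $(e_0+\Pi)\cap S^m$. For $\ell=1$ we must take $\Pi=\C(e_1-e_0)$. For $\ell=2$ we must take the plane spanned by $e_1-e_0$ and $e_2-e_0$, oriented so that $e_1$ is met before $e_2$. In each case this plane does give a preimage, and the times are determined. As $Q\times\Delta$ is compact, $h^{-1}(O)\to O$ is a homeomorphism, and the degree is $\pm1$.
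\end{proof}

\subsection{Pairs of meridians}

Put $q=m-2$. Let $\xi$ be the vector bundle over $V$ with fiber $\{e,f\}^\perp$, and let $\pi:B\to V$ be the bundle of pairs $(w,w')$ of unit vectors of $\xi$. Its fiber is $B_0=S^q\times S^q$. We denote by $s_1,s_2\in H_q(B_0)$ the classes of the two factors. The path
\[
\sigma_w(t)=(e,\ \cos(\pi t)f+\sin(\pi t)w),\qquad 0\leq t\leq1,
\]
joins $(e,f)$ to $(e,-f)$. We define a map over $V$ by
\[
\phi:B\to\LL V,\qquad\phi(e,f,w,w')=\sigma_w\cdot\sigma_{w'}^{-1}.
\]

Over the base point, fix $w_0$ and put $\eta(w)=\sigma_w\cdot\sigma_{w_0}^{-1}$. The map $\eta:S^q\to\Omega S^{m-1}$ represents $a$, and $\phi|_{B_0}$ is homotopic to $(w,w')\mapsto\eta(w)\cdot\eta(w')^{-1}$. Inversion of loops acts by $-1$ on spherical classes, so in $P$ we have
\begin{equation}\label{fiber}
\phi_*s_1=a,\qquad\phi_*[B_0]=\pm a^2 .
\end{equation}

\begin{lem}\label{alpha}
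If $m=2n$, there is a class $\alpha\in\HH_{2n-2}$ with $I(\alpha)=a$ and $2\alpha=0$.
\end{lem}

\begin{proof}
In the spectral sequence of $B\to V$, the terms outside column $0$ have total degree at most $2q-2n=q-2$. Hence the edge map $H_{N+q}(B)\to H_q(B_0)$ is an isomorphism. Let $z$ correspond to $s_1$ and put $\alpha=\phi_*z$. Then $I(\alpha)=a$ by \eqref{edge} and \eqref{fiber}.

Consider the subbundles $B_\pm=\{w'=\pm w\}$, of dimension $N+q$. As $q$ is even, the antipodal map of $S^q$ has degree $-1$. So, suitably oriented, $B_\pm$ meets $B_0$ in the class $s_1\pm s_2$. Therefore
\[
2z=[B_+]+[B_-].
\]
Since $H_{N+q}(V)=0$, it is enough to show that each restriction $\phi|_{B_\pm}$ factors through $V$ up to homotopy.

On $B_+$ the loop $\sigma_w\cdot\sigma_w^{-1}$ contracts along itself to the constant loop. On $B_-$ the loop is $t\mapsto(\rho^\Pi_te,\rho^\Pi_tf)$, where $\Pi$ has oriented basis $(f,w)$. Tilt this plane by replacing $w$ with
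\[
\cos(\tau)w+\sin(\tau)e,\qquad0\leq\tau\leq\pi/2 ,
\]
which remains a unit vector orthogonal to $f$. At the end of this homotopy the loop depends only on $(e,f)$.
\end{proof}

\begin{lem}\label{u}
If $m=2n+1$, there is a class $u\in\HH_{4n-2}$ with $I(u)=a^2$ and $2yu=0$. Moreover $ya\in E^2_{-2n,2n-1}$ is a permanent cycle.
\end{lem}

\begin{proof}
Take $u=\pm\phi_*[B]$, with the sign for which $I(u)=a^2$. On a fiber of $p$ the bundle $\xi$ is the tangent bundle of $S^{2n}$, so the Euler class of $\xi$ is $\pm2y$. The bundle $\pi^*\xi$ has the nowhere vanishing section $w$, so $\pi^*(2y)=0$. By \eqref{cap},
\[
2yu=\pm\phi_*\big(\pi^*(2y)\cap[B]\big)=0 .
\]
The element $ya$ is the image of $y\otimes s_1$ from the spectral sequence of $B\to V$. There the only possible differential on $y\otimes s_1$ is $d^{2n+1}$. It lands in row $q+2n=2q+1$, which is zero because $\dim B_0=2q$.
\end{proof}

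\section{The $0$-th column: based loops}

\begin{proposition}\label{pont}
Let $\bar g=I(g)$. If $m$ is odd, the products $\bar g^ja^i$ $(i,j\geq0)$ form a $\Z$-basis of $P$. If $m$ is even, $P=\Z[a,\bar g]/(2a)$ as a ring.
\end{proposition}

\begin{proof}
The Serre spectral sequence of $\Omega S^{m-1}\to\Omega V\to\Omega S^m$ is multiplicative for the Pontryagin product, with second page $\Z[b]\otimes\Z[a]$. By Lemma \ref{rot}, $b^\ell$ survives and is lifted by $\bar g$. If $m$ is odd the spectral sequence therefore collapses, which proves the claim.

If $m$ is even, $P_{m-2}=\pi_{m-1}(V)=H_{m-1}(V)=\Z/2$. Hence $2a=0$ in $P$, and $d^{m-1}b=\pm2a$. As $|b|$ is odd, the next page is $\Z[a,b^2]/(2a)$. It lies in even degrees, so it is the last one. The elements $a=I(\alpha)$ and $\bar g=I(g)$ commute because $\alpha$ and $g$ do. We obtain a ring map $\Z[a,\bar g]/(2a)\to P$. It is bijective on associated graded groups, hence bijective.
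\end{proof}

\section{Computation of $\HH_*(\LL US^{2n})$}

\noindent{\bf Strategy of the proof.} Here $m=2n$ and $N=4n-1$. We take $\alpha$ from Lemma \ref{alpha} and put $\beta=g$. These classes force the spectral sequence to collapse, and the relation $2\alpha=0$ then allows us to choose $k$ of order two.

\subsection{The spectral sequence}

By Lemma \ref{alpha} and Proposition \ref{pont}, $I$ maps the subring generated by $\alpha$ and $\beta$ isomorphically onto $P$. We identify the two, so that
\[
P=\Z[\alpha,\beta]/(2\alpha)\subset\HH_* .
\]
The elements of $P$ killed by $2$ form the ideal $\alpha P$, and those killed by $\alpha$ form the ideal $2P$. Hence
\[
H^{2n-1}(V;P)=\mathrm{Hom}(\Z/2,P)=\alpha P\cong P/2 .
\]
This $P$-module is generated by the nonzero element $\kappa$ of $H^{2n-1}(V;P_{2n-2})=H^{2n-1}(V;\Z/2)$, which has total degree $-1$. By universal coefficients, the nonzero columns of $E^2$ are
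\[
\begin{array}{c|cccc}
\text{column}&-N&-2n&-2n+1&0\\ \hline
E^2&Px&(P/2)y&(P/2)\kappa&P\\
\text{total degrees}&\text{odd}&\text{even}&\text{odd}&\text{even}
\end{array}
\]
Poincar\'e duality modulo $2$ shows that $y\kappa$ is the nonzero element of $H^N(V;P_{2n-2})$, that is, $y\kappa=x\alpha$.

The elements $x,y,\alpha,\beta$ are permanent cycles, since they come from $\HH_*$. A differential $d^r\kappa$ with $r\geq2$ has even degree and can only lie in column $-N$, so it vanishes. Thus $E^2=E^\infty$. In particular $F_{-2n-1}=F_{-N}=Px$ is a free $P$-module of rank one.

\subsection{The extensions}

\begin{proposition}
The algebra $\HH_*(\LL US^{2n})$ is isomorphic to $R_{even}$.
\end{proposition}

\begin{proof}
Let $k\in F_{-2n+1}$ be a lift of $\kappa$. Then $2k$ lies in $F_{-2n}$ and has odd degree, so $2k=cx$ for some $c\in P$. Now
\[
\alpha c\,x=2\alpha k=0 .
\]
Hence $\alpha c=0$, and $c=2c'$ for some $c'\in P$. Replacing $k$ by $k-c'x$, we get $2k=0$.

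The relations $2y=y^2=xy=x^2=0$ hold in $H^*(V)$. The elements $xk$ and $yk-x\alpha$ lie in $F_{-N-1}=0$. Since $n\geq2$ we have $k^2\in F_{-4n+2}=Px$; as $k^2$ has even degree, it is zero. So we have a ring map $R_{even}\to\HH_*$. Consider
\[
P\oplus(P/2)k\oplus(P/2)y\oplus Px\longrightarrow R_{even}\longrightarrow\HH_* .
\]
The first map is onto, because in $R_{even}$ any product of two of $x,y,k$ lies in $Px$. The composite is bijective, because it identifies the four summands with the four columns of $E^\infty$. Hence both maps are bijective.
\end{proof}

\section{Computation of $\HH_*(\LL US^{2n+1})$}

\noindent{\bf Strategy of the proof.} Here $m=2n+1$ and $N=4n+1$. We take $u$ from Lemma \ref{u} and put $v=g$. There is one differential, which is read off from the fiber $S^{2n}$. We then choose a lift $\theta$ of $ya$ which is killed by $y$.

\subsection{The spectral sequence}

Let
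\[
A=\Lambda(x)\otimes\Z[y,u,v]/(y^2).
\]
This ring maps to $\HH_*$ and acts on the spectral sequence through permanent cycles, with $u$ acting as $a^2$ and $v$ as $\bar g$. By Proposition \ref{pont},
\[
E^2=H^*(V)\otimes P=A\oplus Aa
\]
is a free left $A$-module on $1$ and $a$. The nonzero columns are $0$, $-2n$, $-2n-1$ and $-N$, so $E^2=E^{2n}$.

The inclusion of the fiber $S^{2n}\to V$ sends $[S^{2n}]$ and $[pt]$ to the duals of $\pm x$ and $\pm xy$. By naturality of the Serre spectral sequence, \eqref{sphere} gives $d^{2n}(xa)=\pm2xya^2$. Multiplication by $x$ is injective on column $-2n$, so
\[
d^{2n}a=\pm2yu .
\]
The annihilator of $2yu$ in $A$ is $yA\cong A/(y)$. Writing $\vartheta$ for the class of $ya$, we find
\begin{equation}\label{last}
E^{2n+1}=A/(2yu)\ \oplus\ \big(A/(y)\big)\vartheta .
\end{equation}
By Lemma \ref{u}, $\vartheta$ is a permanent cycle. So \eqref{last} is $E^\infty$. In particular
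\begin{equation}\label{bottom}
F_{-4n}=F_{-N}=\big(\Z[u,v]/(2u)\big)xy\ \oplus\ \Z[u,v]\,x\vartheta .
\end{equation}
The first summand lies in odd degrees and the second in even degrees.

\subsection{The extensions}

\begin{proposition}
The algebra $\HH_*(\LL US^{2n+1})$ is isomorphic to $R_{odd}$.
\end{proposition}

\begin{proof}
Let $\theta\in F_{-2n}$ be a lift of $\vartheta$. Then $y\theta$ lies in $F_{-4n}$ and has degree $-2n-1$. Since $n\geq2$ we have $|u|>|v|$, so \eqref{bottom} gives $y\theta=c\,yxv$ for an integer $c$. As $xv\in F_{-2n-1}$, we may replace $\theta$ by $\theta-c\,xv$, and then $y\theta=0$.

Next, $2\theta^2=0$ by graded commutativity. But $\theta^2$ lies in the even part of \eqref{bottom}, which is torsion free. So $\theta^2=0$. Finally $2uy=0$ by Lemma \ref{u}. We thus have a ring map
\[
R_{odd}=A/(2yu)\ \oplus\ \big(A/(y)\big)\theta\longrightarrow\HH_* .
\]
By \eqref{last} it is bijective on associated graded groups, hence bijective.
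\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
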